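\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Prob}{\mathbb P}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\en}{\mathsf e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
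\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Large deviations of the SKT particle system]
{Dynamical large deviations of the moderately interacting\\
Shigesada--Kawasaki--Teramoto particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sample-path large deviation principle, with matching upper and lower bounds, for the
moderately interacting particle system behind the classical Shigesada--Kawasaki--Teramoto (SKT)
cross-diffusion equations. It holds on the torus in every dimension, for any number of species and
any finite time horizon, for positive coefficients of arbitrary size in detailed balance, and for all
interaction radii $\eta\to0$ with $\liminf N\eta^{d+2}>0$. The rate function is local and explicit:
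it is the Freidlin--Wentzell action of the SKT system driven by the conservative noise
$\diver(\sqrt{2u_i\Theta_i}\,\mathrm dW_i)$, where $\Theta_i=\sigma_i+\sum_ja_{ij}u_j$. The upper
bound rests on an exponential entropy estimate that needs neither reversibility nor an invariant
measure. The lower bound rests on the fact that every path of finite cost is a limit of smooth
positive paths with converging cost, which we prove without a uniqueness theory for the controlled
system. As a consequence, the empirical measures concentrate exponentially fast on the global weak
solutions of the SKT system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection*{The system and the rate function}

Consider $n\ge1$ species on the torus $\T^d$, with $N$ particles in each. A particle of species $i$
drifts down a potential $U_i$. Its diffusivity is $\sigma_i$ plus a weighted count of the other
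particles within a distance of order $\eta$, the weights being rescaled kernels $B^\eta_{ij}$ of mass
$a_{ij}$. This is the particle system \eqref{eq:particles} of Chen, Daus, Holzinger and J\"ungel
\cite{CDHJ21}, with the linear interaction $f(s)=s$. As $N\to\infty$ and $\eta\to0$, its empirical
measures $\mu^N=(\mu^N_1,\dots,\mu^N_n)$ are meant to follow the SKT system \cite{SKT79},
\begin{equation}\label{eq:skt}
 \pa_tu_i=\diver(u_i\na U_i)+\Delta m_i(u),\qquad
 m_i(u):=u_i\Theta_i(u),\qquad \Theta_i(u):=\sigma_i+\sum_{j=1}^na_{ij}u_j .
\end{equation}
Fluctuating hydrodynamics proposes to describe the randomness at finite $N$ by the formal equation
\begin{equation}\label{eq:spde}
 \mathrm du_i=\big(\diver(u_i\na U_i)+\Delta m_i(u)\big)\dd t
 +N^{-1/2}\diver\big(\sqrt{2m_i(u)}\dd W_i\big),
\end{equation}
with independent space-time white noises $W_i$. Huber studied a version of this equation with coloured
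noise in \cite{Hub25}. In \cite{Hub26} he obtained the form of its noise from the particles, as a
central limit theorem for a small nonlinearity $f$ and a logarithmic scale $\eta$.

A central limit theorem tests \eqref{eq:spde} only to first order around one solution. The nonlinear
content of \eqref{eq:spde} is a prediction for the probability of an \emph{arbitrary} path $u$, namely
$\Prob(\mu^N\approx u)\approx e^{-NI(u)}$, which is the basic postulate of macroscopic fluctuation
theory \cite{BDGJL15}. We prove this prediction.

To define $I$, let $\cX:=C([0,T];\mathcal P(\T^d)^n)$ and $Q_T:=(0,T)\times\T^d$. Put
\begin{equation}\label{eq:F}
 \cF(u):=\sum_{i=1}^n\int_{\T^d}\Big(1+\sum_{j=1}^nu_j\Big)\frac{|\na u_i|^2}{u_i}\dd x,
 \qquad \cX_0:=\Big\{u\in\cX:\ \int_0^T\cF(u(t))\dd t<\infty\Big\},
\end{equation}
where $0/0:=0$, and $\cF(u):=\infty$ unless every $u_i$ has a density in $H^1$. For
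$g=(g_i)_{i\le n}$ with $g_i\in L^2(Q_T;\R^d)$, the controlled system is
\begin{equation}\label{eq:skel}
 \pa_tu_i=\diver(u_i\na U_i)+\Delta m_i(u)-\diver\big(\sqrt{m_i(u)}\,g_i\big)
 \qquad\text{in }\mathcal D'(Q_T).
\end{equation}
Let $u_{0,i}$ be the initial densities of the particles and $\cH(\cdot\,|\,\cdot)$ the relative entropy.
We set $I:=\infty$ outside $\cX_0$, and for $u\in\cX_0$,
\begin{equation}\label{eq:I}
 I(u):=\sum_{i=1}^n\cH\big(u_i(0)\,|\,u_{0,i}\big)
 +\inf\Big\{\frac14\sum_{i=1}^n\|g_i\|^2_{L^2(Q_T)}:\ \eqref{eq:skel}\text{ holds}\Big\}.
\end{equation}

\subsection*{Why the usual route is closed}

The classical proof of such a result \cite{KOV89} meets two obstacles here. Its upper bound uses an
invariant measure and the associated Dirichlet form. The system \eqref{eq:particles} is in general not
reversible, even when the coefficients are in detailed balance, and we have no formula for its
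invariant measure. Its diffusivities are also not bounded uniformly in $N$.

The second obstacle is the lower bound. A change of measure reaches only smooth paths, so one has to
approximate every path of finite cost by smooth paths without losing in the cost. This is usually done
by convexity of the rate function, by a priori bounds in $L^\infty$, or by uniqueness for the controlled
equation; see the discussion in \cite[\S2]{GH23}. None of these is at our disposal for \eqref{eq:skel}
with $n\ge2$. Nor can the outcome be taken for granted: the KMP process, whose mobility is also quadratic,
has pathological large deviations in dimension $d\ge2$ \cite{Hey26}.

\subsection*{Results}

The hypotheses are listed in Assumption~\ref{ass:main}. In short, the kernels are nonnegative, positive
at the origin and in detailed balance, the particles start independently, and
$\liminf_NN\eta^{d+2}>0$. Nothing is assumed to be small, and \eqref{eq:skt} is not assumed to have a
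regular solution.

\begin{theorem}[Main theorem]\label{thm:main}
Under Assumption~\ref{ass:main}, for all $d\ge1$, $n\ge1$ and $T>0$:
\begin{enumerate}[label=\normalfont(\roman*)]
\item the sublevel sets of $I$ are compact in $\cX$;
\item for every closed $\mathcal C\subset\cX$ and every open $\mathcal O\subset\cX$,
\[
 \limsup_{N\to\infty}\frac1N\log\Prob(\mu^N\in\mathcal C)\le-\inf_{\mathcal C}I,\qquad
 \liminf_{N\to\infty}\frac1N\log\Prob(\mu^N\in\mathcal O)\ge-\inf_{\mathcal O}I;
\]
\item every $u$ with $I(u)<\infty$ is the limit in $\cX$ of smooth, strictly positive paths $u^k$ with
$I(u^k)\to I(u)$.
\end{enumerate}
\end{theorem}

The theorem contains a derivation of \eqref{eq:skt} for large data and all times. We write $\mathsf d$
for the metric \eqref{eq:metric} of $\cX$.

\begin{corollary}[Exponential law of large numbers]\label{cor:lln}
Under Assumption~\ref{ass:main}, let $\mathcal S$ be the set of distributional solutions $u\in\cX_0$ of
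\eqref{eq:skt} with $u(0)=u_0$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\mathcal S$ is nonempty and compact. For every $r>0$ there is $c_r>0$ with
$\Prob(\mathsf d(\mu^N,\mathcal S)\ge r)\le e^{-c_rN}$ for all large $N$.
\item If \eqref{eq:skt} has a smooth, strictly positive solution $u^*$ on $[0,T]$ with $u^*(0)=u_0$,
then $\mathcal S=\{u^*\}$, and one can take $c_r=cr^2$ with $c>0$ independent of $r$.
\end{enumerate}
\end{corollary}

\subsection*{Related work, and what is new}

Moderate interaction goes back to Oelschl\"ager \cite{Oel85}, whose law of large numbers assumes
$\eta=N^{-\varpi}$ with $\varpi<1/(d+2)$. For the SKT model, Fontbona and M\'el\'eard \cite{FM15} took the
limit $N\to\infty$ at fixed $\eta$. Dietert and Moussa \cite{DM21} then let $\eta\to0$ in the resulting
nonlocal equations. The joint limit was obtained in \cite{CDHJ21}, for small interactions at a
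logarithmic scale, and \cite{Hub26} gives the Gaussian fluctuations in that setting. The hypotheses of
these two papers exclude the linear interaction. Derivations from random walks are given in
\cite{BMM21,BBM25}. Global weak solutions under detailed balance are constructed in \cite{CDJ18}.

Large deviations for mean-field diffusions with a fixed interaction go back to Dawson and G\"artner
\cite{DG87}. For local limits with unbounded diffusivity, the closest work is that of Gess and Heydecker
\cite{GH23,GH26}. They prove the large deviation principle for a rescaled zero-range process around the
porous medium equation, and their lower bound uses the theory of the scalar controlled equation due to
Fehrman and Gess \cite{FG23}. Systems of equations appear in \cite{QRV99,Seo17}. There the species are
colours of a single reversible system, and the total density solves a closed equation.

\emph{What is new.} We know of no earlier large deviation principle for moderately interacting diffusions
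with a local nonlinear limit, even for $n=1$, and of none around the SKT system.
\begin{itemize}
\item \emph{The exponential estimate.} Theorem~\ref{thm:energy} controls the entropy dissipation of the
particles at the speed of the large deviations, with no reference measure.
\item \emph{The approximation theorem.} Theorem~\ref{thm:approx} shows that smooth paths are dense in cost
for a fully coupled system with quadratic mobility. Its proof solves only linear parabolic equations with
smooth coefficients.
\item \emph{The limitations.} We work on the torus, with all $a_{ij}>0$ and in detailed balance. The scale
covers $\eta=N^{-\varpi}$ for $0<\varpi\le1/(d+2)$, and all slower scales, but not the whole moderate
regime $N\eta^d\to\infty$. That regime has been reached for scalar models, by Kim and Park \cite{KP26} for
the law of large numbers and in \cite{GH26} for the zero-range process. Theorem~\ref{thm:main} does not
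imply the central limit theorem of \cite{Hub26}.
\end{itemize}

\emph{Borrowed ideas.} The entropy identity obtained by doubling the variables is due to Dietert and
Moussa \cite{DM21}, for the deterministic nonlocal system. Replacing the block estimates by a pathwise
bound on the entropy dissipation is the strategy of \cite{GH23}. Renormalising the controlled equation,
and choosing the truncation level where the energy is small, follow the scalar theory of \cite{FG23}.
Lemma~\ref{lem:total} is a form of Doob's conditioning, and Lemma~\ref{lem:species} is a colouring argument
in the spirit of \cite{QRV99}. Proposition~\ref{prop:stab} adapts the relative entropy proof of
weak--strong uniqueness \cite{CJ19}.

\subsection*{Method, in one paragraph}

We smooth the empirical measures with an exponential kernel at a small fixed fraction of $\eta$ and apply
It\^o's formula to the entropy of the result. For this kernel the commutator with the interaction is a
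finite explicit sum, and the dissipation absorbs it. This gives an exponential moment for
$\int\cF$, and with it the upper bound. For the lower bound we truncate a path of finite cost at a high
density $M$ and mollify it. The truncation destroys the conservation of mass, but along a sequence of
levels the defect is $o(1/\log M)$ in $L^1$. We restore the conservation of the total mass by removing the
trajectories that are created or destroyed, which costs the defect times $\log M$. We then restore the mass
of each species by relabelling, which leaves the total density unchanged. A stability estimate around
smooth paths completes the change of measure.

\subsection*{Structure}

Section~\ref{sec:setting} states the hypotheses and the dual form of $I$. Section~\ref{sec:entropy} proves
the exponential estimate, and Section~\ref{sec:upper} deduces tightness and the upper bound.
Section~\ref{sec:approx} is deterministic and proves the approximation theorem. Section~\ref{sec:lower}
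gives the lower bound at smooth paths, and Section~\ref{sec:assembly} assembles the proof. The two
appendices contain the facts about the exponential kernel and a chain rule.

\section{The setting and the particle system}\label{sec:setting}

\noindent
We introduce the kernels, the particles and the hypotheses, in this order. The section ends with the
exponential martingales and the variational formula for $I$ that goes with them.

\medskip
\noindent\emph{The kernels.} Let $\T^d=\R^d/\Z^d$. For a finite measure or an integrable function $G$ on
$\R^d$, we denote by $G^\eta$ its image under $y\mapsto\eta y\bmod\Z^d$. Thus
$G^\eta*h(x)=\int h(x-\eta y)\,G(\mathrm dy)$, and for a function $G$,
$G^\eta(x)=\eta^{-d}\sum_{k\in\Z^d}G((x+k)/\eta)$. Pointwise inequalities between kernels on $\R^d$ pass
to the kernels on $\T^d$. We write $|y|_1=\sum_a|y_a|$.

\medskip
\noindent\emph{The particle system.} For $k\le N$ and $i\le n$,
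\begin{equation}\label{eq:particles}
 \mathrm dX_{k,i}=-\na U_i(X_{k,i})\dd t
 +\Big(2\sigma_i+\frac2N\sum_{(\ell,j)\ne(k,i)}B^\eta_{ij}(X_{k,i}-X_{\ell,j})\Big)^{1/2}\mathrm dW^k_i,
\end{equation}
where the $W^k_i$ are independent Brownian motions in $\R^d$. We put
$\mu^N_i:=\frac1N\sum_k\delta_{X_{k,i}}$. For $\mu\in\mathcal P(\T^d)^n$ let
\[
 \Theta^N_i[\mu]:=\sigma^N_i+\sum_{j=1}^nB^\eta_{ij}*\mu_j,\qquad
 \sigma^N_i:=\sigma_i-N^{-1}B^\eta_{ii}(0).
\]
The interaction is linear, so the bracket in \eqref{eq:particles} is exactly
$2\Theta^N_i[\mu^N](X_{k,i})$. We omit the argument $[\mu]$ when it is clear.

\begin{assumption}[Standing assumptions]\label{ass:main}\leavevmode
\begin{enumerate}[label=\normalfont(H\arabic*)]
\item\label{H:data} \emph{The data.} $\sigma_i>0$ and $U_i\in C^\infty(\T^d)$.
\item\label{H:ker} \emph{The kernels.} Each $B_{ij}\in C_c^\infty(\R^d)$ is nonnegative and even, with
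$B_{ij}(0)>0$. We put $a_{ij}:=\int B_{ij}>0$.
\item\label{H:db} \emph{Detailed balance.} There are $\pi_i>0$ with $\pi_iB_{ij}=\pi_jB_{ji}$ for all $i,j$.
\item\label{H:init} \emph{The initial positions.} The $X_{k,i}(0)$ are independent of each other and of the
Brownian motions, and $X_{k,i}(0)$ has a continuous, strictly positive density $u_{0,i}$.
\item\label{H:scale} \emph{The scale.} $\eta=\eta(N)\to0$ and $\liminf_{N\to\infty}N\eta^{d+2}>0$.
\end{enumerate}
\end{assumption}

\begin{remark}[On Assumption~\ref{ass:main}]
If $B_{ij}=a_{ij}B$ with a common kernel $B$, then \ref{H:db} is the usual condition
$\pi_ia_{ij}=\pi_ja_{ji}$ of \cite{CDJ18}. It is automatic for $n\le2$, so the two-species model of
\cite{SKT79} is covered for all positive coefficients. The coefficients of \eqref{eq:particles} are smooth,
so there is a unique strong solution. By \ref{H:scale}, $\sigma^N_i\to\sigma_i$.
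\end{remark}

\noindent\emph{Conventions.} Assumption~\ref{ass:main} holds from now on, and $N$ is so large that
$\eta\le1$ and $\sigma^N_i\ge\sigma_i/2$. Constants $c,C>0$ may change from line to line and do not depend
on $N$. We identify a measure with its density, and write $\iint$ for $\int_{Q_T}$ when no variables are
shown. The metric of $\cX$ is
\begin{equation}\label{eq:metric}
 \mathsf d(u,u'):=\sup_{t\le T}\sum_i\sup\big\{\br{u_i(t)-u'_i(t),\varphi}:\
 \|\varphi\|_\infty\le1,\ \|\na\varphi\|_\infty\le1\big\},
\end{equation}
and $O_r(u)$ is the open ball of radius $r$. We have $\|\na u\|^2_{L^2}\le\cF(u)$. The Gagliardo--Nirenberg
inequality $\|h\|^p_{L^p}\le C\|h\|^2_{H^1}\|h\|^{2/d}_{L^1}$ with $p:=2+\frac2d$ therefore gives, for
nonnegative $u$ with bounded masses,
\begin{equation}\label{eq:GN}
 \|u\|^p_{L^p(Q_T)}\le C\Big(1+\int_0^T\cF(u)\dd t\Big).
\end{equation}

\medskip
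\noindent\emph{The test functionals.} For $\psi\in C(\T^d)^n$, $\varphi\in C^\infty(\overline{Q_T})^n$ and
$u\in\cX_0$, put
\begin{equation}\label{eq:Lambda}
\begin{aligned}
 \Lambda_{\psi,\varphi}(u):=\sum_i\Big[&\br{u_i(0),\psi_i}-\log\br{u_{0,i},e^{\psi_i}}
 +\br{u_i(T),\varphi_i(T)}-\br{u_i(0),\varphi_i(0)}\\
 &-\int_0^T\br{u_i,\pa_t\varphi_i-\na U_i\cdot\na\varphi_i}\dd t
 -\int_0^T\br{m_i(u),\Delta\varphi_i+|\na\varphi_i|^2}\dd t\Big].
\end{aligned}
\end{equation}
For $\nu\in\cX$, define $\Lambda^N_{\psi,\varphi}(\nu)$ by the same formula, with the measure
$\Theta^N_i[\nu]\,\nu_i$ in place of $m_i(u)$.

\begin{lemma}[Duality]\label{lem:dual}
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\E\exp\big(N\Lambda^N_{\psi,\varphi}(\mu^N)\big)=1$.
\item For $u\in\cX_0$, $I(u)=\sup_{\psi,\varphi}\Lambda_{\psi,\varphi}(u)$. If $I(u)<\infty$, the infimum in
\eqref{eq:I} is attained.
\end{enumerate}
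\end{lemma}

\begin{proof}
(i) By It\^o's formula, the terms with $\varphi$ give the stochastic exponential of
$\sum_{k,i}\int(2\Theta^N_i)^{1/2}\na\varphi_i(X_{k,i})\cdot\mathrm dW^k_i$, whose integrand is bounded at
fixed $N$. The terms with $\psi$ give a factor of mean one, by \ref{H:init}.

(ii) The supremum over $\psi$ is the relative entropy, by the Donsker--Varadhan formula. The remaining
terms have the form $\ell(\varphi)-\sum_i\iint m_i|\na\varphi_i|^2$ with $\ell$ linear. Call their supremum
$\mathsf s$. Since $u$ is weakly continuous in time, \eqref{eq:skel} is equivalent to
$\ell(\varphi)=\sum_i\iint\sqrt{m_i}\,g_i\cdot\na\varphi_i$ for all $\varphi$. In that case
$\mathsf s\le\frac14\|g\|^2_{L^2}$. Conversely, if $\mathsf s<\infty$, scaling $\varphi$ gives
$|\ell(\varphi)|^2\le4\mathsf s\sum_i\iint m_i|\na\varphi_i|^2$. The Riesz theorem then provides such a $g$
with $\frac14\|g\|^2_{L^2}\le\mathsf s$.
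\end{proof}

\section{The smoothed entropy and the exponential estimate}\label{sec:entropy}

\noindent
This section contains the one estimate on the particles that the paper needs,
Theorem~\ref{thm:energy}. Lemma~\ref{lem:coerc} shows what the nonlocal dissipation controls.
Lemma~\ref{lem:pair} shows that this dissipation survives the smoothing. Lemmas~\ref{lem:ito}
and~\ref{lem:init} treat the It\^o terms and the initial entropy.

\medskip
\noindent\emph{The smoothed densities.} Let $K(y):=2^{-d}e^{-|y|_1}$ and $G(y):=e^{-|y|}$. Let $L\ge4$ be a
constant to be fixed below, and $\eps:=\eta/L$. For $\mu\in\mathcal P(\T^d)^n$ put
\[
 v_i:=K^\eps*\mu_i,\qquad w_i:=\na\log v_i,\qquad \phi_i:=K^\eps*\log v_i,\qquad
 \bar v:=\sum_iv_i,\qquad f:=\sum_iv_i|w_i|^2 .
\]
By Lemma~\ref{lem:kernel}(i),
\begin{equation}\label{eq:loglip}
 v_i(x+\eps y)\le e^{|y|_1}v_i(x),\qquad |w_i|\le\sqrt d/\eps .
\end{equation}
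The entropy is $S(\mu):=\sum_i\pi_i\int v_i\log v_i\ge0$. The dissipation is $\cD:=\cD_0+\cD_1$, where
\[
 \cD_0:=\int f,\qquad
 \cD_1:=\sum_{i,j}\iint\pi_iB^\eta_{ij}(x-x')\,v_i(x)v_j(x')\,|w_i(x)+w_j(x')|^2\dd x\dd x' .
\]
Error terms will be measured by $\widetilde\cD:=\int f\,(G^\eta*\bar v)$.

By \ref{H:ker}, there is $r_0>0$ such that all $B_{ij}$ are positive on $[-2r_0,2r_0]^d$. Let $\chi$ be the
probability density proportional to $\prod_a(r_0-|y_a|)_+^2$, and put
\begin{equation}\label{eq:z}
 z_i:=\chi^\eta*v_i=A^\eta*\mu_i,\qquad A:=\chi*\big(L^dK(L\,\cdot)\big).
\end{equation}

\begin{lemma}[Coercivity]\label{lem:coerc}
With $C$ independent of $L$ and $\mu$, we have $\cF(z)\le C\cD$ and $\widetilde\cD\le CL\,\cD$.
\end{lemma}

\begin{proof}
We localise the pair $(x,x')$ to a common window, in which the cross term has a sign. Put
$\bar z:=\chi^\eta*\bar v=\sum_iz_i$ and $F:=\chi^\eta*f$. We have $\pi_iB_{ij}\ge c\,\chi*\chi$, and $\chi$
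is even. Expanding the square,
\begin{align*}
 \cD_1&\ge c\int\sum_{i,j}\iint\chi^\eta(y-x)\chi^\eta(y-x')\,v_i(x)v_j(x')\,
 |w_i(x)+w_j(x')|^2\dd x\dd x'\dd y\\
 &=2c\int\big(\bar zF+|\na\bar z|^2\big)\dd y .
\end{align*}
By Cauchy--Schwarz, $\sum_i|\na z_i|^2/z_i\le F$. Hence $\cF(z)\le\int(1+\bar z)F\le C\cD$.

Since $\log G$ is Lipschitz, $G\le C\,\chi*G*\chi$, and so $\widetilde\cD\le C\int F\,(G^\eta*\bar z)$. Now
$\|G^\eta*\bar z-\|G\|_{L^1}\bar z\|_{L^2}\le C\eta\|\na\bar z\|_{L^2}$. Also $F\le d\eps^{-2}\bar z$ by
\eqref{eq:loglip}, so that $\|F\|^2_{L^2}\le d\eps^{-2}\int\bar zF$. Therefore
\[
 \widetilde\cD\le C\int\bar zF+C\eta\|F\|_{L^2}\|\na\bar z\|_{L^2}\le C(1+\eta/\eps)\,\cD_1.\qedhere
\]
\end{proof}

\begin{lemma}[The interaction term]\label{lem:pair}
With $C$ independent of $L$ and $\mu$,
\begin{equation}\label{eq:pair}
 \sum_{i,j}\pi_i\br{\mu_i,(B^\eta_{ij}*\mu_j)\Delta\phi_i}\le-\tfrac38\cD_1+CL^{-1}\cD .
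\end{equation}
\end{lemma}

\begin{proof}
Step~1 doubles the variables and expands the commutator. Step~2 bounds each error term by a weighted copy
of the dissipation, and Step~3 estimates the weights.

\emph{Step 1 (doubling).} Fix $i,j$. On $\T^{2d}$, with points $\mathbf x=(x,x')$, put
\[
 b(\mathbf x):=\pi_iB^\eta_{ij}(x-x'),\quad V(\mathbf x):=v_i(x)v_j(x'),\quad
 W(\mathbf x):=w_i(x)+w_j(x'),\quad \cN:=\na_x+\na_{x'} .
\]
Then $V=K^\eps*(\mu_i\otimes\mu_j)$, with the kernel $K$ of dimension $2d$. Moreover $\cN V=VW$, and $\cN$
annihilates $b$ and all its derivatives. By \ref{H:db} and the evenness of the kernels, the left side of
\eqref{eq:pair} is $\frac12\sum_{i,j}\mathcal A_{ij}$, where
\[
 \mathcal A_{ij}:=\int b(\mathbf x)\big(\Delta\phi_i(x)+\Delta\phi_j(x')\big)\,\mu_i(\mathrm dx)\mu_j(\mathrm dx')
 =-\int W\cdot\cN\big[K^\eps*(b\,\mu_i\otimes\mu_j)\big]\dd\mathbf x .
\]
The second equality uses $\Delta\phi_i=\diver(K^\eps*w_i)$. The mixed terms in it vanish, because $w_i(x)$
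does not depend on $x'$ and $w_j(x')$ does not depend on $x$. Lemma~\ref{lem:kernel}(iii) now gives
\begin{equation}\label{eq:Aij}
 \mathcal A_{ij}=-\int bV|W|^2
 -\sum_{\gamma\ne0}\eps^{|\gamma|}\int W\cdot\big[\nu^\eps_\gamma*(\pa^\gamma b\,VW)\big],
\end{equation}
where $\gamma$ runs over $\{0,1,2\}^{2d}$.

\emph{Step 2 (the error terms).} Let $\zeta\in\R^{2d}$. By \eqref{eq:loglip},
$V(\mathbf x)\le e^{|\zeta|_1/2}V(\mathbf x)^{1/2}V(\mathbf x+\eps\zeta)^{1/2}$. With Young's inequality and a
translation,
\[
 \int|\pa^\gamma b(\mathbf x)|\,V(\mathbf x)\,|W(\mathbf x)|\,|W(\mathbf x+\eps\zeta)|\dd\mathbf x
 \le\tfrac12e^{|\zeta|_1/2}\int\big(|\pa^\gamma b(\mathbf x)|+|\pa^\gamma b(\mathbf x-\eps\zeta)|\big)
 V|W|^2\dd\mathbf x .
\]
The integral of the left side against $|\nu_\gamma|(\mathrm d\zeta)$ bounds the integral with index $\gamma$
in \eqref{eq:Aij}.

\emph{Step 3 (the weights).} Write $B:=\pi_iB_{ij}$. The function $\eps^{|\gamma|}\pa^\gamma b$ equals
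$\pm L^{-|\gamma|}(\pa^{\bar\gamma}B)^\eta(x-x')$ for a multi-index $\bar\gamma$ with $|\bar\gamma|=|\gamma|$.
The shift by $\eps\zeta$ moves the argument of $B$ by a vector $h$ with $|h|\le|\zeta|_1/L$. Every derivative
of $B$ is bounded by a multiple of $G$, and $G(y-h)\le e^{|h|}G(y)$. We use this directly if $|\gamma|\ge2$,
and after the mean value theorem if $|\gamma|=1$. In both cases, since $L\ge4$,
\[
 L^{-|\gamma|}|\pa^{\bar\gamma}B(y-h)|\le L^{-1}|\na B(y)|+CL^{-2}(1+|\zeta|_1)e^{|\zeta|_1/4}G(y).
\]
The function $(1+|\zeta|_1)e^{3|\zeta|_1/4}$ is integrable for every $|\nu_\gamma|$. So the sum in
\eqref{eq:Aij} is at most $\int R^\eta(x-x')V|W|^2$ in absolute value, with $R:=CL^{-1}|\na B|+CL^{-2}G$.

A nonnegative function with bounded second derivatives satisfies $|\na B|^2\le2\|\na^2B\|_\infty B$, by
Taylor's formula. As $B$ has compact support, $|\na B|^2\le CBG$. Hence $R\le\frac14B+CL^{-2}G$. We sum over
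$i,j$ and use $|W|^2\le2|w_i(x)|^2+2|w_j(x')|^2$ in the term with $G$. This gives
$\sum_{i,j}\mathcal A_{ij}\le-\frac34\cD_1+CL^{-2}\widetilde\cD$, and Lemma~\ref{lem:coerc} concludes.
\end{proof}

We have $\br{\mu_i,\Delta\phi_i}=-\int v_i|w_i|^2$ and $\sigma^N_i\ge\sigma_i/2$. By Lemma~\ref{lem:pair} we
can therefore \emph{fix} $L$, independently of $N$, such that
\begin{equation}\label{eq:drift}
 \sum_i\pi_i\br{\mu_i,\Theta^N_i\Delta\phi_i}\le-c\,\cD\qquad\text{for all }\mu\in\mathcal P(\T^d)^n .
\end{equation}
From here on, constants may depend on $L$.

\begin{lemma}[It\^o's formula for the entropy]\label{lem:ito}
There is a continuous martingale $\cM$ with $\cM_0=0$ such that
\[
 c\int_0^T\cD(\mu^N)\dd t\le S(\mu^N(0))+C+\cM_T,\qquad
 \br\cM_T\le\frac CN\int_0^T\cD(\mu^N)\dd t .
\]
\end{lemma}

\begin{proof}
Step~1 computes the generator. Steps~2 and~3 bound the It\^o correction and the bracket. Both use the
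majorant $\widetilde\Theta:=1+G^\eta*\bar v$, which satisfies $\int\widetilde\Theta\le C$ and
\begin{equation}\label{eq:major}
 \Theta^N_i(x)\le Ce^{|y|/L}\,\widetilde\Theta(x+\eps y)\qquad(x\in\T^d,\ y\in\R^d).
\end{equation}
Indeed $B_{ij}\le CG\le C\,G*(L^dK(L\,\cdot))$, which gives the case $y=0$, and $\log\widetilde\Theta$ is
Lipschitz with constant $1/\eta$.

\emph{Step 1 (the generator).} As functions of the positions, $v_i$ and $\log v_i$ are $C^1$ with values in
$L^2$, and $w_i$ is continuous with values in $L^2$. This is because $K^\eps$ is Lipschitz and bounded away
from zero. Hence $S$ is a $C^2$ function of the positions, with
\[
 \na_{X_{k,i}}S=\frac{\pi_i}N\na\phi_i(X_{k,i}),\qquad
 \Delta_{X_{k,i}}S=\frac{\pi_i}N\Delta\phi_i(X_{k,i})
 +\frac{\pi_i}{N^2}\int\frac{|\na K^\eps(x-X_{k,i})|^2}{v_i(x)}\dd x .
\]
The drift of $S(\mu^N)$ has three parts. The first is the left side of \eqref{eq:drift}. The second is
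$-\sum_i\pi_i\br{\mu^N_i,\na U_i\cdot K^\eps*w_i}$, which is at most $C\sum_i\int v_i|w_i|\le C\cD_0^{1/2}$.
The third comes from the last integral.

\emph{Step 2 (the It\^o correction).} By Lemma~\ref{lem:kernel}(ii) and \eqref{eq:loglip},
$K^\eps(x-X)/v_i(x)\le C\eps^{-d}/v_i(X)$ for all $x$ and $X$. Also $|\na K^\eps|\le\sqrt d\,\eps^{-1}K^\eps$.
So the third part is at most $CN^{-1}\eps^{-d-2}\sum_i\br{\mu^N_i,\Theta^N_i/v_i}$. By \eqref{eq:loglip} and
\eqref{eq:major}, $\Theta^N_i/v_i\le CK^\eps*(\widetilde\Theta/v_i)$. Hence
$\br{\mu^N_i,\Theta^N_i/v_i}\le C\int\widetilde\Theta\le C$. By \ref{H:scale}, the third part is bounded. The
whole drift is therefore at most $C-c\cD$. Since $S\ge0$, this gives the first inequality.

\emph{Step 3 (the bracket).} By Cauchy--Schwarz,
\[
 |\na\phi_i(x)|^2\le\Big(\int K(y)e^{|y|/L}\dd y\Big)\int K(y)e^{-|y|/L}|w_i(x+\eps y)|^2\dd y .
\]
With \eqref{eq:major}, $\Theta^N_i|\na\phi_i|^2\le CK^\eps*(\widetilde\Theta|w_i|^2)$. So, by
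Lemma~\ref{lem:coerc},
\[
 \frac{\mathrm d\br\cM_t}{\mathrm dt}=\frac2N\sum_i\pi_i^2\br{\mu^N_i,\Theta^N_i|\na\phi_i|^2}
 \le\frac CN\int\widetilde\Theta f=\frac CN(\cD_0+\widetilde\cD)\le\frac CN\cD.\qedhere
\]
\end{proof}

\begin{lemma}[The initial entropy]\label{lem:init}
There is $\lambda_0>0$ with $\E\exp\big(\lambda_0NS(\mu^N(0))\big)\le e^{CN}$.
\end{lemma}

\begin{proof}
Divide $\T^d$ into $P:=\lceil1/\eps\rceil^d$ equal cubes. By \ref{H:scale}, $P\le CN$. Let $h_i$ be the
probability density that is constant on each cube and gives it the same mass as $\mu^N_i(0)$. Then
$v_i\le e^dK^\eps*h_i$. Jensen's inequality for the convex increasing function $r\log(1+r)$ gives
$\int v_i\log v_i\le C(1+\int h_i\log h_i)$. There are at most $2^{N+P}$ possible histograms. By the bound
$N!/\prod_qN_q!\le\prod_q(N/N_q)^{N_q}$ on multinomial coefficients, a histogram $h$ has probability at most
$\|u_{0,i}\|^N_\infty\exp(-N\int h\log h)$. So $\E\exp(N\int h_i\log h_i)\le e^{CN}$. The species are
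independent, and the claim follows.
\end{proof}

For a path $\nu\in\cX$ we write, with $A$ as in \eqref{eq:z},
\[
 Z_N(\nu):=\int_0^T\cF\big(A^\eta*\nu(t)\big)\dd t .
\]

\begin{theorem}[The exponential estimate]\label{thm:energy}
There are $\lambda,C>0$ with $\E\exp\big(\lambda NZ_N(\mu^N)\big)\le e^{CN}$. In particular,
\begin{equation}\label{eq:tail}
 \Prob\big(Z_N(\mu^N)>R\big)\le e^{-N(\lambda R-C)}\qquad\text{for all }R>0 .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ito}, for a sufficiently small $\lambda_1\in(0,\lambda_0]$,
\[
 \tfrac c2\lambda_1N\int_0^T\cD\dd t\le\lambda_1NS(\mu^N(0))+CN
 +\Big(\lambda_1N\cM_T-\tfrac12\lambda_1^2N^2\br\cM_T\Big).
\]
Given the initial positions, the exponential of the last bracket has expectation at most one.
Lemma~\ref{lem:init} bounds the rest, and $Z_N(\mu^N)\le C\int_0^T\cD\dd t$ by Lemma~\ref{lem:coerc}.
\end{proof}

\section{Exponential tightness and the upper bound}\label{sec:upper}

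\noindent
On the set $\{Z_N\le R\}$ the quadratic term is continuous for the weak topology. This is
Lemma~\ref{lem:repl}, which is deterministic and takes the place of the replacement lemma. Tightness and
the local upper bound follow from it and from \eqref{eq:tail}.

\begin{lemma}[The quadratic term]\label{lem:repl}\leavevmode
\begin{enumerate}[label=\normalfont(\roman*)]
\item For $\nu\in\cX$ and $0\le t'\le t\le T$,
\[
 \int_{t'}^t\sum_i\br{\nu_i,\Theta^N_i[\nu]}\le C\big(1+Z_N(\nu)\big)^{d/(d+1)}(t-t')^{1/(d+1)} .
\]
\item Let $u\in\cX$, let $R,\delta>0$, and fix $(\psi,\varphi)$. There is $r>0$ with the following property,
for all large $N$. If $u\notin\cX_0$, no $\nu\in O_r(u)$ has $Z_N(\nu)\le R$. If $u\in\cX_0$, then
\[
 \big|\Lambda^N_{\psi,\varphi}(\nu)-\Lambda_{\psi,\varphi}(u)\big|\le\delta
 \qquad\text{for all }\nu\in O_r(u)\text{ with }Z_N(\nu)\le R .
\]
\end{enumerate}
\end{lemma}

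\begin{proof}
We express the quadratic term through $z:=A^\eta*\nu$ in Fourier variables, and then use that $z$ is
compact in $L^2(Q_T)$.

\emph{Step 1 (a Fourier formula, and (i)).} The Fourier transform of $(1-|y|)_+^2$ on $\R$ is
$4(\xi-\sin\xi)/\xi^3$, which is positive and comparable to $(1+\xi^2)^{-1}$. So $\widehat A(\xi)$ is
comparable to $\prod_a(1+\xi_a^2)^{-2}$. For $\xi_0$ and $\xi$ in the dual lattice of $\T^d$ put
\[
 a^N_{ij}(\xi_0,\xi):=\frac{\widehat B_{ij}(\eta\xi)}{\widehat A(\eta(\xi_0-\xi))\,\widehat A(\eta\xi)} .
\]
Since $\widehat B_{ij}$ is a Schwartz function, $|a^N_{ij}(\xi_0,\xi)|\le C(\xi_0)$ uniformly in $N$ and $\xi$.
For fixed $\xi_0$ and $\xi$, $a^N_{ij}(\xi_0,\xi)\to a_{ij}$. The Fourier coefficients of the quadratic term are
\begin{equation}\label{eq:fourier}
 \big((B^\eta_{ij}*\nu_j)\,\nu_i\big)^\wedge(\xi_0)
 =\sum_\xi a^N_{ij}(\xi_0,\xi)\,\widehat z_i(\xi_0-\xi)\,\widehat z_j(\xi).
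\end{equation}
At $\xi_0=0$ this gives $\br{\nu_i,\Theta^N_i}\le C(1+\|z\|^2_{L^2})$. Part (i) follows from \eqref{eq:GN}
and H\"older's inequality, since $2/p=d/(d+1)$.

\emph{Step 2 (compactness, and (ii)).} Suppose that, along a subsequence, $\nu^N\to u$ in $\cX$ and
$Z_N(\nu^N)\le R$. It suffices to show that $u\in\cX_0$ and
$\Lambda^N_{\psi,\varphi}(\nu^N)\to\Lambda_{\psi,\varphi}(u)$, for then (ii) follows by contradiction.

Let $z^N:=A^\eta*\nu^N$ and $\bar z^N:=\sum_jz^N_j$. Each Fourier coefficient of $z^N$ converges to that of
$u$, uniformly in time, and $\na z^N$ is bounded in $L^2(Q_T)$. Hence $z^N\to u$ in $L^2(Q_T)$. Write
$\na z^N_i=(z^N_i/(1+\bar z^N))^{1/2}q^N_i$, so that $\|q^N\|^2_{L^2(Q_T)}\le R$. The prefactor is bounded and
converges in measure. So any weak limit point $q$ of $q^N$ satisfies
$\na u_i=(u_i/(1+\sum_ju_j))^{1/2}q_i$, and $\int_0^T\cF(u)\dd t\le R$.

By Cauchy--Schwarz and dominated convergence, \eqref{eq:fourier} converges in $L^1(0,T)$ to
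$a_{ij}\widehat{u_iu_j}(\xi_0)$. The measures $\Theta^N_i\nu^N_i\dd t$ are nonnegative with bounded mass, by
(i). They therefore converge to $m_i(u)\dd x\dd t$ against every continuous function on $\overline{Q_T}$. The
other terms of \eqref{eq:Lambda} are continuous on $\cX$.
\end{proof}

\begin{proposition}[Exponential tightness]\label{prop:tight}
For every $R_0$ there is a compact set $\mathcal C\subset\cX$ with $\Prob(\mu^N\notin\mathcal C)\le e^{-NR_0}$
for all large $N$.
\end{proposition}

\begin{proof}
Let $\varphi\in C^\infty(\T^d)$. By Lemma~\ref{lem:repl}(i), on $\{Z_N\le R\}$ and over a time interval of
length $h$, the drift of $\br{\mu^N_i,\varphi}$ changes by at most $C_{R,\varphi}h^{1/(d+1)}$. The bracket of
its martingale part changes by at most $N^{-1}C_{R,\varphi}h^{1/(d+1)}$. A continuous martingale starting at
$0$ satisfies $\Prob(\sup|\cM|\ge\delta,\ \br\cM\le\beta)\le2e^{-\delta^2/(2\beta)}$. We apply this on
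$\lceil T/h\rceil$ intervals and use \eqref{eq:tail}. Letting $h\to0$ and then $R\to\infty$, we find for every
$\delta>0$
\[
 \lim_{h\to0}\limsup_{N\to\infty}\frac1N\log\Prob\Big(\sup_{|t-t'|\le h}
 |\br{\mu^N_i(t)-\mu^N_i(t'),\varphi}|>\delta\Big)=-\infty .
\]
Take smooth functions $\varphi_l$ that are dense in $C(\T^d)$. For each $l$ choose $h_l$ such that, outside an
event of probability $2^{-l}e^{-NR_0}$, the pairings with $\varphi_1,\dots,\varphi_l$ oscillate by at most
$1/l$ over times $h_l$. The finitely many $N$ not covered by the limit are handled by decreasing $h_l$, since
the paths are continuous. As $\mathcal P(\T^d)^n$ is compact, the paths obeying all these bounds form a compact
set, by the Arzel\`a--Ascoli theorem.
\end{proof}

For $u\in\cX$ define the local rates
\[
 I^-(u):=-\lim_{r\to0}\limsup_{N\to\infty}\frac1N\log\Prob\big(\mu^N\in O_r(u)\big),\qquad
 I^+(u):=-\lim_{r\to0}\liminf_{N\to\infty}\frac1N\log\Prob\big(\mu^N\in O_r(u)\big).
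\]
Clearly $I^-\le I^+$. Both are lower semicontinuous, because $O_r(u)$ contains a ball around each of its
points.

\begin{proposition}[The local upper bound]\label{prop:upper}
$I^-\ge I$ on $\cX$.
\end{proposition}

\begin{proof}
If $u\notin\cX_0$, Lemma~\ref{lem:repl}(ii) and \eqref{eq:tail} give $I^-(u)\ge\lambda R-C$ for every $R$. If
$u\in\cX_0$, they give, together with Lemma~\ref{lem:dual}(i) and Chebyshev's inequality,
\[
 \Prob\big(\mu^N\in O_r(u)\big)\le e^{-N(\lambda R-C)}+e^{-N(\Lambda_{\psi,\varphi}(u)-\delta)}
\]
for small $r$ and large $N$. So $I^-(u)\ge\Lambda_{\psi,\varphi}(u)$, and Lemma~\ref{lem:dual}(ii) concludes.
\end{proof}

\section{The approximation by smooth paths}\label{sec:approx}

\noindent
We call $u\in\cX$ \emph{regular} if its densities are smooth and strictly positive on $\overline{Q_T}$. This
section proves the following theorem. Of the structural hypotheses it uses only $\sigma_i>0$ and $a_{ij}>0$,
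and not detailed balance.

\begin{theorem}[Regular paths are dense in cost]\label{thm:approx}
If $I(u)<\infty$, there are regular paths $u^k$ with $u^k\to u$ in $\cX$ and in $L^2(Q_T)$, and
$\limsup_kI(u^k)\le I(u)$.
\end{theorem}

Lemma~\ref{lem:cost} reduces the theorem to the control of a simpler energy. Lemma~\ref{lem:trunc} produces
smooth bounded approximations that violate the conservation laws slightly. Lemmas~\ref{lem:total}
and~\ref{lem:species} repair them, first for the total density and then for each species.

\medskip
\noindent\emph{Fluxes and the energy.} For nonnegative densities $u_i$ with fluxes $J_i$, we always write
\[
 \rho:=\sum_iu_i,\qquad D:=1+\rho,\qquad \bar J:=\sum_iJ_i,\qquad
 p_i:=\frac{J_i}{\sqrt{u_iD}},\qquad q_i:=\sqrt{\frac D{u_i}}\,\na u_i .
\]
Here $J_i$ is required to vanish on $\{u_i=0\}$, and $p_i=q_i=0$ there. The energy density and the energy are
\[
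 \en:=\sum_i\big(|p_i|^2+|q_i|^2\big),\qquad \cE(u,J):=\iint\en .
\]
By the definitions and Cauchy--Schwarz,
\begin{equation}\label{eq:elem}
 |J_i|\le\sqrt{u_iD\en},\qquad|\na u_i|\le\sqrt{u_i\en/D},\qquad
 |\bar J|\le\sqrt{\rho D\en},\qquad|\na\rho|\le\sqrt{\rho\en/D}.
\end{equation}
A \emph{smooth triple} $(u,J,s)$ consists of smooth functions on $\overline{Q_T}$ with $u_i>0$ and
$\pa_tu_i+\diver J_i=s_i$. We write $\|s\|_1:=\sum_i\|s_i\|_{L^1(Q_T)}$.

Fix $u$ with $I(u)<\infty$, and let $g$ attain the infimum in \eqref{eq:I}. We may take $g_i=0$ on $\{u_i=0\}$.
Then $\pa_tu_i+\diver J_i=0$ with $J_i:=-u_i\na U_i-\na m_i(u)+\sqrt{m_i(u)}\,g_i$. Solving for $g_i$,
\begin{equation}\label{eq:gpq}
 g_i=\sqrt{\frac D{\Theta_i}}\,p_i+\sqrt{\frac{\Theta_i}D}\,q_i
 +\sum_ja_{ij}\sqrt{\frac{u_iu_j}{\Theta_iD}}\,q_j+\sqrt{\frac{u_i}{\Theta_i}}\,\na U_i .
\end{equation}
We have $cD\le\Theta_i(u)\le CD$. So all coefficients in \eqref{eq:gpq} are bounded continuous functions of
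$u\in[0,\infty)^n$, and that of $p_i$ is bounded below. Since $u\in\cX_0$ means $q\in L^2$, we conclude that
$\cE(u,J)<\infty$. Moreover $u(0)$ belongs to the Orlicz space $L\log L$.

\begin{definition}[Approximating sequence]\label{def:approx}
A sequence $(u^k,J^k)$ \emph{approximates} $(u,J)$ if
\begin{enumerate}[label=\normalfont(\alph*)]
\item $u^k\to u$ and $J^k\to J$ in $L^1(Q_T)$, and $u^k(0)\to u(0)$ in $L\log L$;
\item $u^k$ is bounded in $L^\infty(0,T;L^1)$, and $\limsup_k\cE(u^k,J^k)\le\cE(u,J)$.
\end{enumerate}
\end{definition}

By \eqref{eq:GN}, an approximating sequence is bounded in $L^{2+2/d}(Q_T)$. We shall use two consequences for
functions $h^k$ with $|h^k|\le\rho^k$. First, if $h^k\to0$ in $L^1(Q_T)$, then $h^k\to0$ in $L^2(Q_T)$, and so
\begin{equation}\label{eq:interp}
 \iint D^k|h^k|\to0 .
\end{equation}
Second, if $h^k(0)\to u_i(0)$ in $L^1$, then the convergence holds in $L\log L$, by Vitali's theorem.

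\begin{lemma}[Convergence of the cost]\label{lem:cost}
Let $(u^k,J^k,0)$ be smooth triples that approximate $(u,J)$ and have unit masses. Then $u^k\to u$ in $\cX$
and in $L^2(Q_T)$, and $\limsup_kI(u^k)\le I(u)$.
\end{lemma}

\begin{proof}
Convergence in $L^2(Q_T)$ follows by interpolation. Convergence in $\cX$ follows from (a) and
$\br{u^k_i(t),\varphi}=\br{u^k_i(0),\varphi}+\int_0^t\int J^k_i\cdot\na\varphi$. The initial relative entropies
converge, by (a) and because $\log u_{0,i}$ is bounded.

Let $(\tilde p,\tilde q)$ be a weak limit point of $(p^k,q^k)$ in $L^2(Q_T)$. The factors $(u^k_iD^k)^{1/2}$ and
$(u^k_i/D^k)^{1/2}$ converge in $L^2$. Hence $J_i=\sqrt{u_iD}\,\tilde p_i$ and
$\na u_i=\sqrt{u_i/D}\,\tilde q_i$, that is, $(\tilde p_i,\tilde q_i)=(p_i,q_i)$ on $\{u_i>0\}$. By (b),
\[
 \|(\tilde p,\tilde q)\|^2_{L^2}\le\limsup_k\|(p^k,q^k)\|^2_{L^2}\le\|(p,q)\|^2_{L^2}.
\]
So the two pairs agree everywhere, and $(p^k,q^k)\to(p,q)$ strongly. Define $g^k$ by \eqref{eq:gpq} for
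$(u^k,J^k)$. Then $u^k$ solves \eqref{eq:skel} with control $g^k$. The coefficients in \eqref{eq:gpq} are bounded
and converge in measure, so $g^k\to g$ in $L^2(Q_T)$.
\end{proof}

\begin{lemma}[Truncation]\label{lem:trunc}
There are smooth triples $(u^k,J^k,s^k)$ approximating $(u,J)$, and numbers $2\le M_k\to\infty$ and
$\delta_k>0$, such that
\[
 \rho^k\le2M_k,\qquad\|s^k\|_1\le\delta_k,\qquad\delta_k\log M_k\to0 .
\]
\end{lemma}

\begin{proof}
We first cut the total density at height $M$ while keeping the proportions of the species. We then mollify at
fixed $M$.

\emph{Step 1 (the cut-off).} Choose a smooth nondecreasing $\tau$ with $\tau(r)=r$ on $[0,1]$ and $\tau=\frac32$
on $[2,\infty)$, and put $\vartheta(r):=\tau(r)/r$. On $[1,\infty)$, $\vartheta$ is comparable to $1/r$, and
$|\vartheta'|\le Cr^{-2}$, $|\vartheta''|\le Cr^{-3}$. For $M\ge2$ let $\Phi_i(u):=u_i\vartheta(\rho/M)$. Its first
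derivatives are bounded, and its second derivatives are bounded by $CM\rho^{-2}\mathbf 1_{\{\rho>M\}}$. By
Lemma~\ref{lem:chain}, the functions
\[
 u^M_i:=\Phi_i(u),\qquad J^M_i:=\vartheta(\rho/M)J_i+\frac{u_i}M\vartheta'(\rho/M)\bar J,\qquad
 s^M_i:=\sum_{j,l}\pa_j\pa_l\Phi_i(u)\,\na u_l\cdot J_j
\]
satisfy $\pa_tu^M_i+\diver J^M_i=s^M_i$, with initial value $\Phi_i(u(0))$. Also $\rho^M\le\frac32M$.

On $\{\rho\le M\}$ nothing has changed. On $\{\rho>M\}$, the factor $\vartheta=\vartheta(\rho/M)$ is comparable to
$M/D$, and $D^M$ is comparable to $M$. There \eqref{eq:elem} gives
\[
 |J^M_i|\le C\vartheta\sqrt{u_iD\en},\qquad|\na u^M_i|\le C\vartheta\sqrt{u_i\en/D},
\]
so the energy density of $(u^M,J^M)$ is at most $C\en$. By dominated convergence, $(u^M,J^M)$ approximates
$(u,J)$ as $M\to\infty$.

\emph{Step 2 (the choice of levels).} By \eqref{eq:elem}, $|\na u_l||J_j|\le\rho\en$. Hence
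$|s^M_i|\le C(M/\rho)\mathbf 1_{\{\rho>M\}}\en$. Summing a geometric series,
\[
 \sum_{l\ge1}\|s^{2^l}\|_1\le C\,\cE(u,J)<\infty .
\]
As $\sum_l1/l$ diverges, $\liminf_ll\,\|s^{2^l}\|_1=0$. So there are levels $M_k\to\infty$ with
$\|s^{M_k}\|_1\log M_k\to0$.

\emph{Step 3 (mollification).} Fix $M$. Convolve $u^M$, $J^M$ and $s^M$ in space with the heat kernel $P_h$, and
add the constant $h$ to each density. The equation is preserved and $\|s^M\|_1$ does not increase. By
Cauchy--Schwarz,
\[
 \frac{|P_hJ^M_i|^2}{P_hu^M_i+h}\le P_h\Big(\frac{|J^M_i|^2}{u^M_i}\Big),\qquad
 \frac{|\na P_hu^M_i|^2}{P_hu^M_i+h}\le P_h\Big(\frac{|\na u^M_i|^2}{u^M_i}\Big).
\]
The right sides converge in $L^1(Q_T)$ as $h\to0$, because $D^M$ is bounded. The weights $1+P_h\rho^M+nh$ and
their inverses are bounded and converge in measure. So the upper limit of the energies is at most
$\cE(u^M,J^M)$. The densities and fluxes converge in $L^1(Q_T)$, and the initial values in $L\log L$.

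At fixed $h$, the flux lies in $L^2(0,T;C^2)$ and the source in $L^1(0,T;C^1)$. Approximate both in these norms
by smooth functions on $\overline{Q_T}$, and define the densities by integrating the equation from the same
initial value. The densities change arbitrarily little in $C([0,T];C^1)$. Since they were bounded below by $h$,
they stay positive, and the energy changes arbitrarily little. We do this for $M=M_k$, making all errors at most
$1/M_k$, and put $\delta_k:=\|s^{M_k}\|_1+1/M_k$.
\end{proof}

\begin{lemma}[Conservation of the total mass]\label{lem:total}
There are smooth triples $(u^k,J^k,s^k)$ approximating $(u,J)$ with $\sum_is^k_i=0$ and $\|s^k\|_1\to0$.
\end{lemma}

\begin{proof}
We start from the sequence of Lemma~\ref{lem:trunc}, drop the index $k$, and mark the new triple by primes.
The construction has the following meaning. Think of $\rho$ as the density of diffusing particles that are
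created and destroyed by the source. The function $\alpha$ below is the probability that a particle was present
at time $0$, and $\beta$ is the probability that it survives until time $T$. We keep the fraction $\alpha\beta$.
The proof itself uses only the equations.

\emph{Step 1 (two linear equations).} Let $\bar s:=\sum_is_i$ and
$s^\pm:=\frac12(\sqrt{\bar s^2+\delta^2}\pm\bar s)$. These functions are smooth and positive, with
$\bar s=s^+-s^-$ and $\|s^\pm\|_{L^1}\le C\delta$. Solve
\begin{align*}
 \rho\,\pa_t\alpha+\bar J\cdot\na\alpha-\diver(\rho D\na\alpha)&=-s^+\alpha,&\alpha(0)&=1,\\
 \rho\,\pa_t\beta+\bar J\cdot\na\beta+\diver(\rho D\na\beta)&=s^-\beta,&\beta(T)&=1 .
\end{align*}
Both problems are uniformly parabolic with smooth coefficients. The solutions are smooth, and
$0<\alpha,\beta\le1$ by the maximum principle. Put
\[
 \theta:=\alpha\beta,\qquad Y:=\rho D(\alpha\na\beta-\beta\na\alpha),\qquad
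 \Gamma:=|\na\log\alpha|+|\na\log\beta| .
\]
Then $|\na\theta|\le\theta\Gamma$ and $|Y|\le\rho D\theta\Gamma$. Adding $\beta$ times the first equation to
$\alpha$ times the second,
\begin{equation}\label{eq:theta}
 \rho\,\pa_t\theta+\bar J\cdot\na\theta+\diver Y=-\bar s\,\theta .
\end{equation}

\emph{Step 2 (the logarithmic estimate).} Define $h$ on $(0,1]$ by $h(1)=h'(1)=0$ and
$h''(r)=1/(r(r+M^{-1}))$. Then
\[
 \tfrac14(1-r)^2\le h(r)\le\int_0^1r'h''(r')\dd r'=\log(1+M),\qquad r|h'(r)|\le1 .
\]
Multiply the equation for $\alpha$ by $h'(\alpha)$ and use $\pa_t\rho+\diver\bar J=\bar s$:
\[
 \frac{\mathrm d}{\mathrm dt}\int\rho\,h(\alpha)+\int\rho D\,h''(\alpha)|\na\alpha|^2
 =\int\big(\bar s\,h(\alpha)-s^+\alpha h'(\alpha)\big).
\]
The time integral of the right side is at most $C\delta\log M$. The same holds for $\beta$, after reversing
time. The function $r/(r+M^{-1})=r^2h''(r)$ is increasing, and $\theta\le\min(\alpha,\beta)$. Also
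$1-\theta\le(1-\alpha)+(1-\beta)$. Hence
\begin{equation}\label{eq:K1}
 \sup_{t\le T}\int\rho(1-\theta)^2+\cK\le C\delta\log M\longrightarrow0,\qquad
 \cK:=\iint\rho D\,\frac\theta{\theta+M^{-1}}\,\Gamma^2 .
\end{equation}
Since $\theta+M^{-1}\le2$, we also have $\iint\rho D\theta\Gamma^2\le2\cK$.

\emph{Step 3 (the new triple).} With $c_i:=u_i/\rho$, put
\[
 u_i':=\theta u_i,\qquad J_i':=\theta J_i+c_iY .
\]
By \eqref{eq:theta}, $\pa_tu_i'+\diver J_i'=s_i'$, where
\[
 s_i':=\theta(s_i-c_i\bar s)+(J_i-c_i\bar J)\cdot\na\theta+Y\cdot\na c_i .
\]
Since $\sum_ic_i=1$, we have $\sum_is_i'=0$. By \eqref{eq:elem}, $|J_i-c_i\bar J|\le2\sqrt{\rho D\en}$ and
$|\na c_i|\le2\sqrt{\en/(\rho D)}$. So $\|s'\|_1\le C\delta+C(\cE(u,J)\,\cK)^{1/2}\to0$.

\emph{Step 4 (the energy).} The new weight $D'=1+\theta\rho$ satisfies $\theta D\le D'\le D$. Moreover $D'\ge1$
and $D\le3M$, so that $D/D'\le4/(\theta+M^{-1})$. The main parts of $J_i'$ and $\na u_i'$ therefore obey
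\[
 \frac{|\theta J_i|^2}{u_i'D'}\le\frac{|J_i|^2}{u_iD},\qquad
 \frac{D'|\theta\na u_i|^2}{u_i'}\le\frac{D|\na u_i|^2}{u_i},
\]
and the corrections obey
\[
 \sum_i\frac{|c_iY|^2}{u_i'D'}=\frac{|Y|^2}{\theta\rho D'}\le4\rho D\frac\theta{\theta+M^{-1}}\Gamma^2,\qquad
 \sum_i\frac{D'|u_i\na\theta|^2}{u_i'}\le\rho D\theta\Gamma^2 .
\]
By Minkowski's inequality, $\cE(u',J')^{1/2}\le\cE(u,J)^{1/2}+C\cK^{1/2}$.

\emph{Step 5 (convergence).} By \eqref{eq:K1}, $\sup_t\|u'(t)-u(t)\|_{L^1}\to0$, and $u_i'\le\rho$. This settles
the densities and the initial values. For the fluxes,
\[
 \iint|J_i'-J_i|\le\cE(u,J)^{1/2}\Big(\iint D(1-\theta)\rho\Big)^{1/2}+\Big(2\cK\iint\rho D\Big)^{1/2},
\]
which tends to $0$ by \eqref{eq:interp} and \eqref{eq:K1}.
\end{proof}

\begin{lemma}[Conservation of each species]\label{lem:species}
There are smooth triples $(u^k,J^k,0)$ approximating $(u,J)$.
\end{lemma}

\begin{proof}
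We start from the sequence of Lemma~\ref{lem:total}, drop the index $k$, and let
$\delta:=\|s\|_1+1/k$, which we may assume to be less than $1$. The sources sum to zero, so they can be read as
changes of species. We label the mass by the species it had at time $0$, and take the labels as the new species.
The total density, and with it the weight $D$, does not change.

\emph{Step 1 (the labels).} Let $\varsigma:=(\delta^2+\sum_is_i^2)^{1/2}$ and $r_{lj}:=(\varsigma+s_j)/n$. These
rates are smooth and positive, with
\[
 \sum_l(r_{lj}-r_{jl})=s_j,\qquad\|r_{lj}\|_{L^1(Q_T)}\le C\delta .
\]
For each label $i$, let $(\gamma_{ij})_{j\le n}$ solve the linear parabolic system
\[
 u_j\pa_t\gamma_{ij}+J_j\cdot\na\gamma_{ij}-\diver(Du_j\na\gamma_{ij})=\sum_lr_{lj}(\gamma_{il}-\gamma_{ij}),
 \qquad\gamma_{ij}(0)=(1-\delta)\mathbf 1_{i=j}+\frac\delta n .
\]
The system is coupled only at order zero, with nonnegative rates, and constants solve it. So the solution is
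smooth, $\delta/n\le\gamma_{ij}\le1$ by the maximum principle, and $\sum_i\gamma_{ij}=1$ by uniqueness. With
$J_{ij}:=\gamma_{ij}J_j-Du_j\na\gamma_{ij}$,
\begin{equation}\label{eq:label}
 \pa_t(u_j\gamma_{ij})+\diver J_{ij}=\sum_l\big(r_{lj}\gamma_{il}-r_{jl}\gamma_{ij}\big).
\end{equation}
The right side sums to zero over $j$. Hence
\[
 u_i':=\sum_ju_j\gamma_{ij},\qquad J_i':=\sum_jJ_{ij}
\]
satisfy $\pa_tu_i'+\diver J_i'=0$ and $\sum_iu_i'=\rho$. Integrating \eqref{eq:label} for $i\ne j$, and using
$1-\gamma_{jj}=\sum_{i\ne j}\gamma_{ij}$, we obtain for all $i,j$
\begin{equation}\label{eq:offdiag}
 \sup_{t\le T}\int u_j\,|\gamma_{ij}-\mathbf 1_{i=j}|\le C\delta .
\end{equation}

\emph{Step 2 (the entropy of the labels).} Let $h(r):=r\log r$. By convexity,
$(\gamma_{il}-\gamma_{ij})h'(\gamma_{ij})\le h(\gamma_{il})-h(\gamma_{ij})$. So
\[
 \frac{\mathrm d}{\mathrm dt}\int u_jh(\gamma_{ij})+\int Du_j\frac{|\na\gamma_{ij}|^2}{\gamma_{ij}}
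 \le\sum_l\int\big(r_{lj}h(\gamma_{il})-r_{jl}h(\gamma_{ij})\big).
\]
The right side again sums to zero over $j$. On $(0,1]$ we have $0\le-h(r)\le\min(\sqrt r,\sqrt{1-r})$. With
\eqref{eq:offdiag} and Cauchy--Schwarz,
\[
 \cK:=\sum_{i,j}\iint Du_j\frac{|\na\gamma_{ij}|^2}{\gamma_{ij}}
 \le-\sum_{i,j}\int u_j(T)\,h(\gamma_{ij}(T))\le C\sqrt\delta .
\]

\emph{Step 3 (the energy, and convergence).} By Cauchy--Schwarz in $j$,
\[
 \sum_i\frac{|J_i'|^2}{u_i'}\le\sum_{i,j}\frac{|J_{ij}|^2}{u_j\gamma_{ij}}
 =\sum_j\frac{|J_j|^2}{u_j}+D^2\sum_{i,j}u_j\frac{|\na\gamma_{ij}|^2}{\gamma_{ij}} .
\]
The cross terms vanish because $\sum_i\na\gamma_{ij}=0$. In the same way,
\[
 \sum_i\frac{|\na u_i'|^2}{u_i'}\le\sum_j\frac{|\na u_j|^2}{u_j}
 +\sum_{i,j}u_j\frac{|\na\gamma_{ij}|^2}{\gamma_{ij}} .
\]
Since $D'=D$, this gives $\cE(u',J')\le\cE(u,J)+2\cK$. By \eqref{eq:offdiag},
$\sup_t\|u'(t)-u(t)\|_{L^1}\le C\delta$, and $u_i'\le\rho$. Finally
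\[
 \iint|J_i'-J_i|\le\cE(u,J)^{1/2}\sum_j\Big(\iint Du_j|\gamma_{ij}-\mathbf 1_{i=j}|\Big)^{1/2}
 +\Big(\cK\iint\rho D\Big)^{1/2},
\]
which tends to $0$ by \eqref{eq:interp} and \eqref{eq:offdiag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Take the sequence of Lemma~\ref{lem:species}. The mass of $u^k_i$ is constant in time and tends to $1$. Dividing
$u^k_i$ and $J^k_i$ by it multiplies the energy by $1+o(1)$, so the sequence still approximates $(u,J)$.
Lemma~\ref{lem:cost} applies.
\end{proof}

\section{The lower bound at regular paths}\label{sec:lower}

\noindent
Each regular path is the unique minimiser of $I-\Lambda_{\psi,\varphi}$ for a suitable pair $(\psi,\varphi)$.
Proposition~\ref{prop:stab} proves this in a quantitative form. The upper bound then forces the tilted particle
system to concentrate on that path, which gives Proposition~\ref{prop:lower}.

Let $u$ be regular. For each $t$, the elliptic equation
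\[
 2\diver\big(m_i(u)\na\varphi_i\big)=\diver(u_i\na U_i)+\Delta m_i(u)-\pa_tu_i
\]
has a unique solution of mean zero, because its right side has mean zero. This solution is smooth on
$\overline{Q_T}$, and we call $\varphi$ the \emph{potential} of $u$. The path $u$ solves \eqref{eq:skel} with
$g_i=2\sqrt{m_i(u)}\,\na\varphi_i$. Testing Lemma~\ref{lem:dual}(ii) with the same $\varphi$ shows that this
control is optimal:
\[
 I(u)=\sum_i\cH(u_i(0)\,|\,u_{0,i})+\sum_i\iint m_i(u)|\na\varphi_i|^2 .
\]
Now fix a regular path $u^*$ with potential $\varphi^*$. Put $\psi^*_i:=\log(u^*_i(0)/u_{0,i})$, and abbreviate
$\Lambda:=\Lambda_{\psi^*,\varphi^*}$ and $\Lambda^N:=\Lambda^N_{\psi^*,\varphi^*}$. For regular $u$ with potential
$\varphi$, completing the square gives
\begin{equation}\label{eq:square}
 I(u)-\Lambda(u)=\sum_i\cH\big(u_i(0)\,|\,u^*_i(0)\big)+\sum_i\iint m_i(u)|\na\varphi_i-\na\varphi^*_i|^2 .
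\end{equation}
In particular $I(u^*)=\Lambda(u^*)$. In this section constants may depend on $u^*$.

\begin{proposition}[Stability]\label{prop:stab}
For every $u\in\cX_0$, we have $\mathsf d(u,u^*)^2\le C\big(I(u)-\Lambda(u)\big)$.
\end{proposition}

\begin{proof}
We may assume $I(u)<\infty$. The functional $\Lambda$ is continuous for convergence in $\cX$ and $L^2(Q_T)$. So,
by Theorem~\ref{thm:approx}, it suffices to treat regular $u$. We estimate the relative entropy
$\mathsf H(t):=\sum_i\pi_i\cH(u_i(t)\,|\,u^*_i(t))$.

We have $\pa_tu_i+\diver(u_ib_i)=0$ with the velocity
\[
 b_i:=-\na U_i-\sigma_i\na\log u_i-\sum_ja_{ij}u_j(\na\log u_i+\na\log u_j)+2\Theta_i(u)\na\varphi_i,
\]
and likewise for $u^*$. With $w_i:=\na\log(u_i/u^*_i)$, this gives
$\mathsf H'=\sum_i\pi_i\int u_i(b_i-b^*_i)\cdot w_i$, where
\[
 b_i-b^*_i=-\sigma_iw_i-\sum_ja_{ij}u_j(w_i+w_j)+2\Theta_i(u)\na(\varphi_i-\varphi^*_i)+R_i
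\]
and $R_i:=\sum_ja_{ij}(u_j-u^*_j)(2\na\varphi^*_i-\na\log u^*_i-\na\log u^*_j)$. Note that $|R_i|\le C|u-u^*|$.

By \ref{H:db}, $\pi_ia_{ij}$ is symmetric. So the first two terms contribute to $-\mathsf H'$ the integral of
\[
 \sum_i\pi_i\sigma_iu_i|w_i|^2+\frac12\sum_{i,j}\pi_ia_{ij}u_iu_j|w_i+w_j|^2\ \ge\ cD\sum_iu_i|w_i|^2 .
\]
Here we used $\sum_{i,j}u_iu_j|w_i+w_j|^2=2\rho\sum_iu_i|w_i|^2+2|\sum_iu_iw_i|^2$. Since $u_i\le D$ and
$\Theta_i\le CD$, Young's inequality yields
\[
 \mathsf H'+c\int D\sum_iu_i|w_i|^2\le C\sum_i\int m_i(u)|\na(\varphi_i-\varphi^*_i)|^2+C\|u-u^*\|^2_{L^2}.
\]
For every $\delta>0$, Ehrling's inequality gives $\|h\|^2_{L^2}\le\delta\|\na h\|^2_{L^2}+C_\delta\|h\|^2_{L^1}$.
We apply it to $h=u_i/u^*_i-1$. For this function $|\na h|^2\le CDu_i|w_i|^2$, and $\|h\|^2_{L^1}\le C\mathsf H$ by
Pinsker's inequality. Taking $\delta$ small,
\[
 \mathsf H'\le C\mathsf H+C\sum_i\int m_i(u)|\na(\varphi_i-\varphi^*_i)|^2 .
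\]
By Gr\"onwall's lemma and \eqref{eq:square}, $\sup_t\mathsf H\le C(I(u)-\Lambda(u))$. Pinsker's inequality gives
$\mathsf d(u,u^*)^2\le C\sup_t\mathsf H$.
\end{proof}

\begin{proposition}[The local lower bound]\label{prop:lower}
For every regular path $u^*$, we have $I^+(u^*)\le I(u^*)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dual}(i), $\mathrm d\Q^N:=e^{N\Lambda^N(\mu^N)}\dd\Prob$ is a probability measure. We show that
$\mu^N\to u^*$ under $\Q^N$, and then undo the change of measure.

\emph{Step 1 (tightness under $\Q^N$).} By Lemma~\ref{lem:repl}(i), $2\Lambda^N\le C(1+Z_N)^{d/(d+1)}\le
C+\lambda Z_N$. So Theorem~\ref{thm:energy} and Cauchy--Schwarz give
$\Q^N(\mathsf A)\le e^{CN}\Prob(\mathsf A)^{1/2}$ for every event $\mathsf A$. By \eqref{eq:tail} and
Proposition~\ref{prop:tight}, there are $R$ and a compact $\mathcal C\subset\cX$ with
$\Q^N(\mu^N\in\mathcal C,\ Z_N\le R)\to1$.

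\emph{Step 2 (concentration).} Let $u\ne u^*$. We claim that $\Q^N(\mu^N\in O,\ Z_N\le R)\to0$ for some ball $O$
around $u$. If $u\notin\cX_0$, the event is empty for a small ball and large $N$, by Lemma~\ref{lem:repl}(ii). If
$u\in\cX_0$, Propositions~\ref{prop:upper} and~\ref{prop:stab} give $\delta>0$ with $I^-(u)>\Lambda(u)+2\delta$.
For a small ball and large $N$, Lemma~\ref{lem:repl}(ii) then gives
\[
 \Q^N(\mu^N\in O,\ Z_N\le R)\le e^{N(\Lambda(u)+\delta)}\,\Prob(\mu^N\in O)\le e^{-N\delta}.
\]
For any $r>0$, finitely many such balls cover $\mathcal C\setminus O_r(u^*)$. Hence
$\Q^N(\mu^N\in O_r(u^*),\ Z_N\le R)\to1$.

\emph{Step 3 (conclusion).} Let $\delta>0$. For small $r$ and large $N$, by Lemma~\ref{lem:repl}(ii) at $u^*$,
\[
 \Prob\big(\mu^N\in O_r(u^*)\big)\ge e^{-N(\Lambda(u^*)+\delta)}\,\Q^N\big(\mu^N\in O_r(u^*),\ Z_N\le R\big).
\]
So $I^+(u^*)\le\Lambda(u^*)=I(u^*)$.
\end{proof}

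\section{The proof of the main theorem}\label{sec:assembly}

\noindent
It remains to combine the two local bounds. We use the following general fact
\cite[Thm.~4.1.11 and Lemma~1.2.18]{DZ98}. If a sequence of laws on a metric space is exponentially tight and its
local rates $I^-$ and $I^+$ coincide, then it satisfies the large deviation principle with this common rate
function, whose sublevel sets are compact.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I(u)<\infty$, and let $u^k$ be the regular paths of Theorem~\ref{thm:approx}. By
Proposition~\ref{prop:upper}, the lower semicontinuity of $I^+$, and Proposition~\ref{prop:lower},
\[
 I(u)\le I^-(u)\le I^+(u)\le\liminf_kI^+(u^k)\le\liminf_kI(u^k)\le\limsup_kI(u^k)\le I(u).
\]
This proves (iii) and $I^-(u)=I^+(u)=I(u)$. If $I(u)=\infty$, the last identity follows from
Proposition~\ref{prop:upper} alone. With Proposition~\ref{prop:tight}, we obtain (i) and (ii).
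\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lln}]
The infimum in \eqref{eq:I} is attained, so $\mathcal S=\{I=0\}$. The upper bound for $\mathcal C=\cX$ gives
$\inf I=0$. Since the sublevel sets are compact, $\mathcal S$ is nonempty and compact, and $I$ has a positive
infimum on the closed set $\{\mathsf d(\cdot,\mathcal S)\ge r\}$. This proves (i). In (ii) we have $\psi^*=0$ and
$\varphi^*=0$, hence $\Lambda=0$. Proposition~\ref{prop:stab} then reads $I\ge c\,\mathsf d(\cdot,u^*)^2$.
\end{proof}

\begin{remark}[Where the hypotheses enter]
The full strength of \ref{H:scale} is used once, for the It\^o correction $N^{-1}\eps^{-d-2}$ in
Lemma~\ref{lem:ito}. Everywhere else $N\eta^d\to\infty$ suffices. Detailed balance enters in Lemma~\ref{lem:pair}
and in Proposition~\ref{prop:stab}. The positivity of all kernels gives Lemma~\ref{lem:coerc} and the comparison
of $\Theta_i(u)$ with $1+\rho$, on which Section~\ref{sec:approx} depends. We do not know whether
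Theorem~\ref{thm:main} remains true for $N\eta^{d+2}\to0$, without detailed balance, or without self-diffusion.
\end{remark}

\appendix

\section{The exponential kernel}\label{sec:appkernel}

\noindent
The kernel $K$ is useful for two reasons: its logarithm is Lipschitz, and it inverts a differential operator. We
state its properties in a general dimension $d'$, since Lemma~\ref{lem:pair} uses $d'=2d$. Let
$\kappa(y):=\frac12e^{-|y|}$ on $\R$, so that $K=\kappa^{\otimes d'}$. For $\gamma\in\{0,1,2\}^{d'}$ define the
finite signed measure
\[
 \nu_\gamma:=\nu_{\gamma_1}\otimes\dots\otimes\nu_{\gamma_{d'}},\qquad
 \nu_0:=\delta_0,\quad\nu_1:=2\kappa'(y)\dd y,\quad\nu_2:=-\kappa(y)\dd y .
\]

\begin{lemma}[Properties of $K$]\label{lem:kernel}
Let $0<\eps\le1$, let $\mu\ne0$ be a finite nonnegative measure on $\T^{d'}$, and put $V:=K^\eps*\mu$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $V$ is positive and Lipschitz, $V(x+\eps y)\le e^{|y|_1}V(x)$, and $|\na V|\le\sqrt{d'}\,\eps^{-1}V$ almost
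everywhere.
\item $K^\eps(x)\le C\eps^{-d'}e^{-|x|_1/\eps}$ for $x\in[-\frac12,\frac12]^{d'}$.
\item For every $b\in C^\infty(\T^{d'})$,
\[
 K^\eps*(b\mu)=\sum_{\gamma\in\{0,1,2\}^{d'}}\eps^{|\gamma|}\,\nu^\eps_\gamma*(V\pa^\gamma b).
\]
The term $\gamma=0$ is $bV$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $K(x+y)\le e^{|y|_1}K(x)$. Part (ii) follows by summing a geometric series in each
coordinate. For (iii), let $P_a:=1-\eps^2\pa_a^2$. Its inverse is the convolution with $\kappa^\eps$ in the
variable $x_a$, so $\mu=P_1\cdots P_{d'}V$. For every distribution $h$,
\[
 b\,P_ah=P_a(bh)+2\eps^2\pa_a(h\,\pa_ab)-\eps^2h\,\pa_a^2b .
\]
Applying $P_a^{-1}$, and using $\eps\,\pa_a\kappa^\eps=(\kappa')^\eps$, we get
\[
 P_a^{-1}(b\,P_ah)=\sum_{l=0}^2\eps^l\,\nu^\eps_l*_a(h\,\pa_a^lb),
\]
where $*_a$ acts in $x_a$ only. Such convolutions commute with the other $P_{a'}^{-1}$. Using the identity for
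$a=1,\dots,d'$ in turn gives (iii).
\end{proof}

\section{The chain rule}\label{sec:appchain}

\noindent
For a path of finite energy the flux need not be square integrable, so the chain rule of Lemma~\ref{lem:trunc}
requires a proof. For scalar equations, results of this type are in \cite{FG23}. We use the notation of
Section~\ref{sec:approx}.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $u\in\cX_0$ with $u(0)\in L^1$, and let $\pa_tu_i+\diver J_i=0$ with $\cE(u,J)<\infty$. Let
$\Phi\in C^2([0,\infty)^n)$ have bounded first derivatives, and second derivatives bounded by $C/(1+\rho)$. Then
\[
 \pa_t\Phi(u)+\diver\Big(\sum_j\pa_j\Phi(u)J_j\Big)=\sum_{j,l}\pa_j\pa_l\Phi(u)\,\na u_l\cdot J_j
\]
holds weakly on $[0,T)\times\T^d$, with initial value $\Phi(u(0))$.
\end{lemma}

\begin{proof}
We mollify with the exponential kernel and show that the right side stays uniformly integrable. For $\eps>0$ write
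$h_\eps:=K^\eps*h$. By \eqref{eq:elem} and \eqref{eq:GN}, $J\in L^1(Q_T)$. The function $u_\eps$ is Lipschitz in $x$,
and $\pa_tu_{\eps,i}=-\diver J_{\eps,i}\in L^1(0,T;L^\infty)$. So the identity holds for $(u_\eps,J_\eps)$. As
$\eps\to0$, $u_\eps\to u$ in $L^2(0,T;H^1)$, $J_\eps\to J$ in $L^1(Q_T)$, and $u_\eps(0)\to u(0)$ in $L^1$. Hence the
left side and the initial value converge, and the right side converges in measure. It remains to prove that
$|\na u_{\eps,l}||J_{\eps,j}|/D_\eps$ is uniformly integrable.

Let $\mathfrak m$ be the image of the finite measure $\frac12|y-y'|^2K(y)K(y')\dd y\dd y'\dd\tau$ on
$\R^d\times\R^d\times[0,1]$ under $(y,y',\tau)\mapsto\tau y+(1-\tau)y'$. By the fundamental theorem of calculus
along segments, and $|\na\rho|^2\le\en$,
\[
 (D^2)_\eps-D_\eps^2=\frac12\iint K(y)K(y')\,|\rho(\cdot-\eps y)-\rho(\cdot-\eps y')|^2\dd y\dd y'
 \le\eps^2\,\mathfrak m^\eps*\en .
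\]
Since $|J_j|\le D\sqrt\en$, Cauchy--Schwarz gives
$|J_{\eps,j}|\le\big(D_\eps+\eps\sqrt{\mathfrak m^\eps*\en}\big)\sqrt{\en_\eps}$. For the gradient we have two bounds:
$|\na u_{\eps,l}|\le\sqrt{\en_\eps}$ by \eqref{eq:elem}, and $|\na u_{\eps,l}|\le\sqrt d\,D_\eps/\eps$ by
Lemma~\ref{lem:kernel}(i). Using the first for the first term and the second for the second,
\[
 \frac{|\na u_{\eps,l}|\,|J_{\eps,j}|}{D_\eps}\le\en_\eps+\sqrt{d\,\en_\eps\,(\mathfrak m^\eps*\en)}
 \le C\big(\en_\eps+\mathfrak m^\eps*\en\big).
\]
The right side converges in $L^1(Q_T)$, and Vitali's theorem completes the proof.
\end{proof}

\end{document}
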